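\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
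\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Effective equidistribution of lattice orbits in the space of homothety classes of rank $m$ discrete subgroups of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le m<n$, and let a lattice $\Ga\le\SL(n,\R)$ act on the space of homothety classes of rank $m$ discrete subgroups of $\R^n$. Order $\Ga$ by an arbitrary norm in an arbitrary nontrivial representation. We prove that every orbit has a limiting distribution, we identify it, and we give a rate of convergence. The rate is a power of the radius $T$, unless the volume of the balls has a logarithmic factor. In that case it is $1/\log T$, which cannot be improved in general. The representation determines a critical rank $r$. For $m\le r$ the limit retains the shape of the starting point, while for $m>r$ it is the Haar measure on each fiber over the Grassmannian. Bersudsky and Xing had proved convergence, without a rate, for $n=m+1$ and the Hilbert--Schmidt norm. Our main tool is a comparison between lattice sums and Haar integrals, with a power saving, which holds at every point of every homogeneous space $H\backslash\SL(n,\R)$ with $\dim H>0$.
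\end{abstract}

\section{Introduction}

\subsection{The setting and the main result}

This paper concerns the distribution of the orbits of a lattice $\Ga\le G:=\SL(n,\R)$ in the moduli space of rank $m$ discrete subgroups of $\R^n$. Random walks on such spaces were studied in \cite{SS19,GLS}. For averages over norm balls, Bersudsky and Xing found the limiting distribution when $(m,n)=(2,3)$ \cite{BX23}, and then when $n=m+1$ \cite{BX24}. Both papers use the Hilbert--Schmidt norm and give no rate. We treat all ranks and all norms, with a rate.

Vectors are rows, $|\cdot|$ is the Hilbert--Schmidt norm, $K:=\SO(n,\R)$ and $L:=\SL(m,\R)$, where $1\le m<n$. Let $\Fr$ be the set of real $m\times n$ matrices of rank $m$. Fix a lattice $\Delta\le L$ and put
$$X:=(\R_{>0}\Delta)\backslash\Fr,\qquad [B]g:=[Bg]\quad(g\in G).$$
For $\Delta=\SL(m,\Z)$, the point $[B]$ is the homothety class of the oriented discrete subgroup spanned by the rows of $B$. If moreover $(m,n)=(2,3)$, then $X$ is the space $X_{2,3}$ of \cite{BX23}.

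Taking the real span gives a fibration $\pi:X\to\Gr$ over the Grassmannian of oriented $m$-planes. If the rows of $Q$ form a positive orthonormal basis of $V\in\Gr$, then $\Delta l\mapsto[lQ]$ identifies $\Delta\backslash L$ with $\pi^{-1}(V)$. The invariant probability measure of $\Delta\backslash L$ thus gives a measure $\mu_V$ on the fiber, which does not depend on $Q$. We write $\mu_X$ for the average of the $\mu_V$ over the $K$-invariant probability measure on $\Gr$. For a real function $f$ on a space with a right action of a matrix group, we set
$$\|f\|_{\Lip}:=\sup_x|f(x)|+\sup_{x,\,Z\ne0}\frac{|f(xe^Z)-f(x)|}{|Z|},$$
where $Z$ runs over the Lie algebra. This is finite for $f\in C_c^1(X)$.

Next we describe the balls. Let $\varrho$ be a nontrivial finite-dimensional real representation of $G$, and let $\|\cdot\|$ be any norm on the endomorphisms of the representation space. Put
$$N(g):=\|\varrho(g)\|,\qquad G_T:=\{g\in G:N(g)\le T\},\qquad \Ga_T:=\Ga\cap G_T,$$
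and for $x_0\in X$ let
$$\mu_{T,x_0}:=\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}\de_{x_0\ga}.$$

The behavior of these measures is governed by a polytope. Let $\fa$ be the space of traceless matrices $z=\diag(z_1,\dots,z_n)$, let $\alpha_i(z):=z_i-z_{i+1}$, and let $\fa^+$ be the cone where all $\alpha_i\ge0$. With $\cW$ the set of weights of $\varrho$, put
$$\cP:=\{z\in\fa^+:\chi(z)\le1\text{ for all }\chi\in\cW\},\qquad \beta(z):=\sum_{i<j}(z_i-z_j)=\sum_{i}i(n-i)\alpha_i(z).$$
Let $a$ be the maximum of $\beta$ on $\cP$, let $\cF$ be the face on which it is attained, and let $b:=\dim\cF$. Then $\vol(G_T)\asymp T^a(\log T)^b$. We define the \emph{critical rank} of $\varrho$ by
$$r:=\max\{j: z_1=\dots=z_j\text{ for all }z\in\cF\}\in\{1,\dots,n-1\}.$$
Finally, let
$$\cE(T):=\begin{cases}T^{-\kappa}&\text{if }b=0,\\ 1/\log T&\text{if }b\ge1,\end{cases}$$
where $\kappa>0$ is a sufficiently small constant. Throughout, $T$ is large, and constants may depend on $n,m,\varrho,\|\cdot\|,\Ga$ and $\Delta$.

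\begin{theorem}\label{thm:main}
For every $x_0\in X$ there is a probability measure $\nu_{x_0}$ on $X$, independent of $\Ga$, such that for all $f$ with $\|f\|_\Lip<\infty$,
\begin{equation}\label{eq:main}
\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}f(x_0\ga)=\int_Xf\,d\nu_{x_0}+O\big(\|f\|_\Lip\,\cE(T)\big),
\end{equation}
uniformly for $x_0$ in compact sets. In particular, $\mu_{T,x_0}\to\nu_{x_0}$ in the weak-$*$ topology. The limit is as follows.
\begin{enumerate}
\item Suppose $m\le r$. There is a probability measure $\sigma$ on the $n\times n$ matrices of rank $r$, depending only on $\varrho$ and $\|\cdot\|$, such that $\nu_{[B_0]}$ is the image of $\sigma$ under the almost everywhere defined map $M\mapsto[B_0M]$. The estimate \eqref{eq:main} is uniform over all $x_0\in X$. If $\Delta$ is not cocompact, then $\nu_{x_0}\to0$ as $x_0\to\infty$.
\item Suppose $m>r$. Then $\nu_{x_0}=\int_{\Gr}\mu_V\,d\sigma_{V_0}(V)$, where the probability measure $\sigma_{V_0}$ depends on $x_0$ only through $V_0:=\pi(x_0)$. If $N$ is right $K$-invariant, then $\nu_{x_0}=\mu_X$ for every $x_0$.
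\end{enumerate}
\end{theorem}

The measures $\sigma$ and $\sigma_{V_0}$ are written down in Section \ref{sec:limit}. For the Hilbert--Schmidt norm the limit has a closed form.

\begin{corollary}\label{cor:HS}
Let $N(g)=|g|$, and write $x_0=[l_0Q_0]$, where $l_0\in L$ and $Q_0$ has orthonormal rows. Then \eqref{eq:main} holds with $\cE(T)=T^{-\kappa}$, uniformly in $x_0\in X$, and $\nu_{x_0}$ is the probability measure proportional to $\Psi_{x_0}\,d\mu_X$, where
$$\Psi_{x_0}([lQ]):=\sum_{q\in\Delta}\frac1{|l_0^{-1}ql|^{m(n-1)}}.$$
\end{corollary}

\begin{remark}
For $n=m+1$ the exponent is $m^2$, and we recover the main theorems of \cite{BX23,BX24}, now with a power saving. When $\Delta=\SL(m,\Z)$, the numbers $|l_0^{-1}ql|$ are the Hilbert--Schmidt norms of the orientation-preserving linear maps between the two planes which carry one unimodular subgroup onto the other. The sum over bases in \cite{BX23} should accordingly be read as a sum over positively oriented bases.
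\end{remark}

The invariants $a,b,r$ are easy to compute. Suppose that $\varrho$ has a weight $\sum_ic_i\alpha_i$ which dominates all the others on $\fa^+$, as happens when $\varrho$ is irreducible. Then $\cP$ is the simplex $\{\alpha_i\ge0,\ \sum_ic_i\alpha_i\le1\}$. Hence $a=\max_i i(n-i)/c_i$, the maximum is attained at exactly $b+1$ indices, and $r$ is the smallest of them. For the representations $g$, ${}^tg^{-1}$ and $g\otimes{}^tg^{-1}$ we have $c_i=(n-i)/n$, $c_i=i/n$ and $c_i=1$, respectively. This gives the following.

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item If $N$ is any norm on $n\times n$ matrices, then $r=n-1$ and $b=0$. Thus case 1 of Theorem \ref{thm:main} holds for all $m$, with a power saving.
\item If $N(g)=|g^{-1}|$, then $r=1$ and $b=0$. Thus for $m\ge2$ every orbit equidistributes with respect to $\mu_X$, with a power saving.
\item If $N(g)=|g||g^{-1}|$, then $r=\lfloor n/2\rfloor$. Thus case 1 holds for $m\le n/2$, and every orbit equidistributes with respect to $\mu_X$ for $m>n/2$. Here $b=0$ for even $n$, and $b=1$ for odd $n$.
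\end{enumerate}
\end{corollary}

Already on $X_{2,3}$, then, ordering by $|\ga^{-1}|$ instead of $|\ga|$ erases the dependence on $x_0$ found in \cite{BX23}. The logarithmic rate in Theorem \ref{thm:main} is optimal in general:

\begin{proposition}\label{prop:sharp}
Let $(m,n)=(2,3)$ and $N(g)=|g||g^{-1}|$. There are a cocompact lattice $\Delta$, a point $x_0\in X$ and a smooth function $f$ such that $\mu_{T,x_0}(f)-\nu_{x_0}(f)\asymp1/\log T$ for every lattice $\Ga$.
\end{proposition}

\subsection{Relation to the duality principle and to earlier work}

We have $X\cong H\backslash G$, where
$$H=\left\{\begin{bmatrix}tq&0\\ *&*\end{bmatrix}\in G:\ t>0,\ q\in\Delta\right\}.$$
The papers \cite{BX23,BX24} apply the duality principle of Gorodnik and Weiss \cite{GW07}. This requires volume asymptotics for skewed balls in the infinitely many components of $H$, together with their equidistribution in $G/\Ga$, which is obtained from Ratner's theorem and linearization. The volume estimates are singled out in \cite{BX24} as the obstacle to treating other norms. We avoid balls in $H$, and use only that $H$ is not discrete. Let $\lambda_T$ be the normalized restriction of the Haar measure to $G_T$.

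\begin{theorem}\label{thm:transfer}
There is $\kappa>0$ such that for every closed subgroup $H\le G$ of positive dimension, every $x_0\in H\backslash G$ and every function $f$ on $H\backslash G$ with $\|f\|_\Lip<\infty$,
$$\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}f(x_0\ga)=\int_Gf(x_0g)\,d\lambda_T(g)+O\big(\|f\|_\Lip T^{-\kappa}\big).$$
Neither $\kappa$ nor the implied constant depends on $H$ or on $x_0$.
\end{theorem}

The example $H=\Ga$ shows that the hypothesis on the dimension is needed. When the averages escape to infinity, as they do on $\R^n\smallsetminus\{0\}$, the results of \cite{GW07} are finer, because they use a smaller normalization. On $X$ there is no escape of mass.

Several other works are close to ours. Maucourant \cite{Mau07} found the limiting distribution of the matrices $\varrho(\ga)/T$. The polytope $\cP$ and the growth rate of $\vol(G_T)$ appear there and in \cite{GW07}, and Proposition \ref{prop:model} below is a quantitative form of that computation. For the standard representation $x_0\ga$ depends only on $\ga/T$, so in that case convergence without a rate can also be deduced from Maucourant's theorem. This deduction is not available when $m>r$, because the restriction of $\ga$ to $V_0$ then typically has unbounded distortion. The action on flag varieties, which covers $m=1$, was studied in \cite{Gor03}. Rates in the duality principle were obtained for almost every starting point in \cite{GN14}, and for maximal semisimple $H$ in \cite{LS24}, assuming an effective equidistribution theorem. Norm-ball averages on spaces of discrete subgroups were recently determined for lattices in $\SO(n,1)$ \cite{BS25} and in an irreducibly embedded $\SL(2,\R)$ \cite{BKL26}. Those results concern other acting groups, and neither contain nor follow from ours. For primitive subgroups of $\Z^n$ ordered by covolume, see \cite{Sch98,HK23}.

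\subsection{An equidistribution theorem on $\Ga\backslash G$ with invariant weights}

Theorem \ref{thm:transfer} rests on the next statement, in which no regularity of the weight $F$ is assumed.

\begin{theorem}\label{thm:weights}
There is $\kappa_1>0$ with the following property. Let $F:G\to[-1,1]$ be a Borel function which is invariant under left translation by some nontrivial one-parameter subgroup. Then for every $\phi$ on $\Ga\backslash G$ with $\|\phi\|_\Lip<\infty$,
$$\int_GF(g)\phi(\Ga g)\,d\lambda_T(g)=\int_GF\,d\lambda_T\int_{\Ga\backslash G}\phi+O\big(\|\phi\|_\Lip T^{-\kappa_1}\big),$$
where $\Ga\backslash G$ carries its invariant probability measure. The implied constant is independent of $F$ and of the subgroup.
\end{theorem}

The idea is that $e^{sY}g=g\exp(s\,g^{-1}Yg)$, and that for most $g\in G_T$ the matrix $g^{-1}Yg$ is large and close to nilpotent. A tiny left translation, which changes neither $F$ nor (essentially) the ball, therefore moves $\Ga g$ along a long, almost unipotent orbit. Mixing makes the average of $\phi$ along this orbit close to its mean. Removing a weight by averaging along a subgroup and applying Cauchy--Schwarz is a device of van der Corput type, used in homogeneous dynamics by Venkatesh \cite{Ven10}.

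\subsection{Plan of the paper and further questions}

\begin{itemize}
\item Section \ref{sec:vol} describes the Haar measure of $G_T$ in Cartan coordinates.
\item Sections \ref{sec:weights} and \ref{sec:transfer} prove Theorems \ref{thm:weights} and \ref{thm:transfer}.
\item Section \ref{sec:limit} finds the limit of the Haar averages on $X$, and proves Theorem \ref{thm:main}, Corollary \ref{cor:HS} and Proposition \ref{prop:sharp}.
\item The appendices collect consequences of exponential mixing, which is our only dynamical input, and two elementary estimates.
\end{itemize}
We have not tried to optimize $\kappa$, and we do not know its best value even for $X_{2,3}$.

\section{The Haar measure of norm balls in $G$}\label{sec:vol}

We write $\tau:=\log T$. The letters $c$ and $C$ denote positive constants which may change from line to line. Haar measures on $G$ and $L$ give $\Ga$ and $\Delta$ covolume one, and those on compact groups have mass one. In any matrix group, $\cO_\de:=\{e^Z:|Z|\le\de\}$. In a group of dimension $d$, a \emph{bump function at scale $\de$} is a smooth probability density supported in $\cO_\de$ whose derivatives of order $j$ are $O_j(\de^{-d-j})$. Here $\de$ is always less than a small constant $\de_0$.

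In the Cartan coordinates $g=k_1e^zk_2$, with $k_1,k_2\in K$ and $z\in\fa^+$, the Haar measure is a constant multiple of
\begin{equation}\label{eq:haar}
e^{\beta(z)}\prod_{i<j}\big(1-e^{-2(z_i-z_j)}\big)\,dk_1\,dz\,dk_2 .
\end{equation}
We have $\varrho(e^z)=\sum_{\chi\in\cW}e^{\chi(z)}\Pi_\chi$, where the $\Pi_\chi$ are the projections to the weight spaces. Put $\ell(z):=\max_\chi\chi(z)$. The differential of $\varrho$ is injective and has traceless values, so $\ell(z)>0$ for $z\neq0$. Consequently, for all $z\in\fa$,
\begin{equation}\label{eq:size}
\ell(z)\asymp|z|,\qquad N(k_1e^zk_2)\asymp e^{\ell(z)}.
\end{equation}
In particular, $\cP$ is compact.

\subsection{Regularity of the balls}

Estimates of the following kind are known, see \cite{GN10}. We include a short proof.

\begin{lemma}\label{lem:reg}
For $0<\e\le1$ we have $\vol(G_{(1+\e)T})\le(1+C\e)\vol(G_T)$.
\end{lemma}

\begin{proof}
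Write $z=tv$, with $t>0$, $v\in\fa^+$ and $\ell(v)=1$. By \eqref{eq:haar}, for fixed $k_1,v,k_2$ the Haar density in $t$ is proportional to $j(t):=t^{n-2}\prod_{i<i'}\sinh(t(v_i-v_{i'}))$. The operator
$$M(t):=e^{-t}\varrho(k_1e^{tv}k_2)=\varrho(k_1)\sum_\chi e^{-t(1-\chi(v))}\Pi_\chi\,\varrho(k_2)$$
satisfies $\|M(t)\|\asymp1$. It also satisfies $\|M'(t)\|\ll1/t$, because $xe^{-tx}\le1/t$ for $x\ge0$. So the locally Lipschitz function $\log N(k_1e^{tv}k_2)$ equals $t+O(1)$ and has derivative at least $1/2$ for $t\ge t_0$, uniformly in $k_1,v,k_2$. For large $T$, the ray therefore meets $G_T$ in an interval $(0,t_T]$ with $t_T\ge2$, and $t_{(1+\e)T}\le t_T+2\e$.

For $0<t\le t'$ and $x\geq 0$ we have $\sinh(t'x)\le(t'/t)e^{(t'-t)x}\sinh(tx)$. Hence $j(t')\ll j(t)$ when $1\le t\le t'\le t+3$, and
$$\int_{t_T}^{t_T+2\e}j(t)\,dt\ll\e\int_{t_T-1}^{t_T}j(t)\,dt.$$
Integrating over $k_1,v,k_2$ proves the lemma.
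\end{proof}

For $h,h'\in\cO_\de$ we have $N(hgh')=(1+O(\de))N(g)$. By the lemma, every Borel function with $|F|\le1$ satisfies
\begin{equation}\label{eq:almostinv}
\int F(hg)\,d\lambda_T(g)=\int F\,d\lambda_T+O(\de),\qquad h\in\cO_\de.
\end{equation}

\subsection{A model for the measure $\lambda_T$}

The polytope $\cP$ is the set where the affine functions $\alpha_i$ and $1-\chi$ are nonnegative. Call one of these functions, and the corresponding root or weight, \emph{tight} if it vanishes identically on $\cF$, and \emph{slack} otherwise. Thus $\alpha_1,\dots,\alpha_{r-1}$ are tight and $\alpha_r$ is slack. The set $\cW_0$ of tight weights is not empty, since otherwise a relative interior point of $\cF$ could be dilated within $\cP$.

The affine span $\cA$ of $\cF$ is the common zero set of the tight functions. For $\xi\in\cA$, let $s(\xi)$ be the minimum of the slack functions at $\xi$. Then $\cF=\{s\ge0\}$, and $s>0$ on the relative interior of $\cF$. Let $d\xi$ be the Lebesgue measure on $\cA$ giving $\cF$ mass one, a point mass if $b=0$. On $\cA$, each slack function is either nonconstant or a positive constant. So for each fixed $c>0$ and bounded $\mathcal B\subset\cA$,
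\begin{equation}\label{eq:xi}
\int_{\mathcal B}e^{-c\tau|s(\xi)|}\,d\xi\ll\cE(T),
\end{equation}
provided $\kappa$ is small enough.

Let $E\subset\fa$ be the orthogonal complement of the direction of $\cA$, and let $\eta_0$ be the point of $E\cap\cA$. Put
$$E^+:=\{\eta\in E:\alpha_i(\eta)\ge0\text{ for all tight }\alpha_i\},\qquad \ell_0(\eta):=\max_{\chi\in\cW_0}\chi(\eta).$$
The tight roots vanish on the direction of $\cA$, so they are linearly independent on $E$, and $E^+$ has nonempty interior.

Suppose that $0\ne\eta\in E^+$ and $\ell_0(\eta)\le0$. If $s(\xi)>0$, then $\xi+t\eta\in\cP\smallsetminus\cF$ for small $t>0$, and so $\beta(\eta)<0$. By compactness, $\beta(\eta)\le-c|\eta|$ on the cone of such $\eta$. Translating this cone by $C\eta_0$, we get for each fixed $C$
\begin{equation}\label{eq:decay}
e^{\beta(\eta)}\ll e^{-c|\eta|}\qquad\text{whenever }\eta\in E^+\text{ and }\ell_0(\eta)\le C.
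\end{equation}

Write $i\sim j$ if $i<j$ and $\alpha_i,\dots,\alpha_{j-1}$ are all tight. On $\Omega:=K\times E^+\times K$ we define
\begin{gather*}
N_\infty(k_1,\eta,k_2):=\Big\|\varrho(k_1)\sum_{\chi\in\cW_0}e^{\chi(\eta)}\Pi_\chi\,\varrho(k_2)\Big\|\asymp e^{\ell_0(\eta)},\\
J(\eta):=e^{\beta(\eta)}\prod_{i\sim j}\big(1-e^{-2(\eta_i-\eta_j)}\big),\qquad d\tilde\omega:=J(\eta)\,dk_1\,d\eta\,dk_2.
\end{gather*}
The translation $\eta\mapsto\eta+t\eta_0$ preserves $E^+$, multiplies $N_\infty$ by $e^t$, and multiplies $J$ by $e^{at}$. Hence
\begin{equation}\label{eq:homog}
\tilde\omega\{N_\infty\le t\}=t^a\,\tilde\omega\{N_\infty\le1\},\qquad t>0.
\end{equation}
This quantity is positive, and it is finite by \eqref{eq:decay}. We let $\omega$ be the normalized restriction of $\tilde\omega$ to $\{N_\infty\le1\}$. Its density with respect to $dk_1\,d\eta\,dk_2$ is $O(e^{-c|\eta|})$.

Each $z\in\fa$ is uniquely of the form $z=\tau\xi+\eta$, with $\xi\in\cA$ and $\eta\in E$. We put $u:=\tau s(\xi)$. Choose $c_1>0$ so that all $|\alpha_i(\eta)|$ and $|\chi(\eta)|$ are at most $|\eta|/(2c_1)$. If $u>0$ and $|\eta|\le c_1u$, then
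\begin{equation}\label{eq:gaps}
\begin{aligned}
\alpha_i(z)&=\alpha_i(\eta),&\quad \chi(z)&=\tau+\chi(\eta)&\quad&\text{for tight }\alpha_i,\chi,\\
\alpha_i(z)&\ge u/2,& \chi(z)&\le\tau-u/2&&\text{for slack }\alpha_i,\chi.
\end{aligned}
\end{equation}
The first line holds without any condition on $u$ and $\eta$.

\begin{proposition}\label{prop:model}
There is $v_0>0$ such that $\vol(G_T)=v_0T^a\tau^b(1+O(\cE(T)))$. For every Borel function with $|F|\le1$,
$$\int_GF\,d\lambda_T=\int_\cF\int_\Omega F\big(k_1e^{\tau\xi+\eta}k_2\big)\,d\omega\,d\xi+O(\cE(T)).$$
\end{proposition}

\begin{proof}
Let $z=\tau\xi+\eta$ and $g=k_1e^zk_2$. By \eqref{eq:haar}, the Haar measure on $G_T$ is a constant multiple of the image of $T^a\tau^bw_T\,d\xi\,dk_1\,d\eta\,dk_2$, where
$$w_T:=\mathbf 1_{\{z\in\fa^+,\ N(g)\le T\}}\,e^{\beta(\eta)}\prod_{i<j}\big(1-e^{-2(z_i-z_j)}\big).$$
We compare $w_T$ with
$$w_\infty:=\mathbf 1_{\{\xi\in\cF,\ \eta\in E^+,\ N_\infty\le1\}}\,J(\eta).$$
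By \eqref{eq:size}, both functions vanish unless $\xi$ lies in a fixed bounded set, $\eta\in E^+$ and $\ell_0(\eta)\le C$. By \eqref{eq:decay}, both are $O(e^{-c|\eta|})$. In view of \eqref{eq:xi}, both assertions follow once we show that for fixed $\xi$,
$$\int|w_T-w_\infty|\,dk_1\,d\eta\,dk_2\ll e^{-c|u|}.$$
We may assume that $|u|$ exceeds a large constant, and we may discard the region $|\eta|>c_1|u|$.

Suppose $u<0$. Then $w_\infty=0$. Some slack function takes the value $u/\tau$ at $\xi$. So either $\alpha_i(z)<0$ for some $i$, or $\chi(z)\ge\tau+|u|/2$ for some $\chi$. In the second case $N(g)>T$ by \eqref{eq:size}. In both cases $w_T=0$.

Suppose $u>0$ and $\eta\in E^+$. By \eqref{eq:gaps}, we have $z\in\fa^+$ and $N(g)/T=N_\infty+O(e^{-u/2})$, and the products in $w_T$ and $J$ differ by $O(e^{-u})$. The two indicator functions can differ only where $|N_\infty-1|\ll e^{-u/2}$. By \eqref{eq:homog}, that set has $\tilde\omega$-measure $O(e^{-u/2})$.
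\end{proof}

\subsection{Expansion by a typical element of the ball}

\begin{lemma}\label{lem:generic}
There is $c_0>0$ such that for every traceless $Y$ with $|Y|=1$ and every $R\ge1$, the inequalities
\begin{equation}\label{eq:good}
|g|\ge T^{c_0},\qquad |g^{-1}Yg|\ge R^{-1}|g||g^{-1}|
\end{equation}
hold outside a set of $\lambda_T$-measure $O(R^{-c}+T^{-a/2})$, uniformly in $Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:size}, $N(g)\ll|g|^C$. So for small $c_0$ the set $\{|g|<T^{c_0}\}$ lies in $G_{\sqrt T}$, whose $\lambda_T$-measure is $O(T^{-a/2})$ by Proposition \ref{prop:model}.

We have $KG_TK\subset G_{CT}$ and $\vol(G_{CT})\ll\vol(G_T)$. Thus $\lambda_T$ is at most a constant times a bi-$K$-invariant probability measure. It therefore suffices to show, for fixed $z\in\fa^+$ and $k_2$, that the second inequality fails for a set of $k_1$ of measure $O(R^{-c})$. The $(n,1)$ entry of $e^{-z}k_1^{-1}Yk_1e^z$ gives
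$$|g^{-1}Yg|\ge e^{z_1-z_n}|p_Y(k_1)|\ge n^{-1}|g||g^{-1}|\,|p_Y(k_1)|,\qquad p_Y(k):=({}^tkYk)_{n1}.$$
If $p_Y$ vanishes on $K$, then every vector is an eigenvector of $Y$, so $Y$ is scalar and hence zero. So $\sup_K|p_Y|$ is a norm on the traceless matrices, and it is $\gg1$ when $|Y|=1$. Lemma \ref{lem:remez} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:weights}: Equidistribution with invariant weights}\label{sec:weights}

We may assume that $\int\phi=0$ and $\|\phi\|_\Lip\le1$. Let $Y$ be traceless, with $|Y|=1$ and $F(e^{sY}g)=F(g)$ for all $s$ and $g$. Let $\kappa_0\in(0,1)$ be the exponent of Lemma \ref{lem:mix} for $\Ga\backslash G$. We put
$$R:=T^{\e_0},\qquad\de:=R^{-2n-2},$$
where $0<\e_0<c_0/3$ will be chosen at the end. Let $\psi_\de$ be a bump function on $G$ at scale $\de$, and set
$$\mathcal I(g):=\int_G\psi_\de(h)F(hg)\phi(\Ga hg)\,dh.$$
By \eqref{eq:almostinv},
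\begin{equation}\label{eq:start}
\int F(g)\phi(\Ga g)\,d\lambda_T(g)=\int\mathcal I\,d\lambda_T+O(\de).
\end{equation}
We have $|\mathcal I|\le1$. By Lemma \ref{lem:generic}, it is enough to estimate $\mathcal I(g)$ when $g$ satisfies \eqref{eq:good}. Fix such a $g$, and let $\Theta:=|g^{-1}Yg|$. Then $\Theta\ge T^{c_0}/R\ge2R$.

\subsection{Turning a short left translation into a long right translation}

For $h\in\cO_\de$ put $W_h:=\Theta^{-1}(hg)^{-1}Y(hg)$, and let $W$ be its value at the identity, so that $|W|=1$. Then
$$e^{tY/\Theta}hg=hg\,e^{tW_h}.$$
For $0\le t\le R$ we substitute $h\mapsto e^{tY/\Theta}h$ in $\mathcal I(g)$. This leaves $F(hg)$ unchanged, and it changes $\psi_\de$ by $O(\de^{-n^2}R/\Theta)$ in $L^1$. Hence
\begin{equation}\label{eq:shift}
\mathcal I(g)=\int\psi_\de(h)F(hg)\phi\big(\Ga hg\,e^{tW_h}\big)\,dh+O\big(\de^{-n^2}R^2T^{-c_0}\big).
\end{equation}

Next we remove the dependence of $W_h$ on $h$. By \eqref{eq:good},
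$$|W_h-W|\le\Theta^{-1}|g^{-1}|\,|h^{-1}Yh-Y|\,|g|\ll R\de.$$
In particular $|W_h|\le2$. Since $W_h$ is conjugate to $Y/\Theta$, its eigenvalues have modulus at most $1/(2R)$. Lemma \ref{lem:nil} now gives, for $|t|\le R$,
\begin{equation}\label{eq:poly}
|e^{tW_h}|\ll R^{n-1},\qquad|e^{tW}|\gg|t|^{1/n}.
\end{equation}
Therefore, for $0\le t\le R$,
$$\big|e^{-tW}e^{tW_h}-I_n\big|=\Big|\int_0^te^{-sW}(W_h-W)e^{sW_h}\,ds\Big|\ll R^{2n}\de=R^{-2}.$$
Since $\phi$ is Lipschitz, we may replace $W_h$ by $W$ in \eqref{eq:shift} at a cost $O(R^{-2})$. We average over $t\in[0,R]$ and then use $|F|\le1$. With
$$\phi_R(y):=\frac1R\int_0^R\phi\big(ye^{tW}\big)\,dt,$$
the result is
\begin{equation}\label{eq:noF}
|\mathcal I(g)|\le\int\psi_\de(h)\,|\phi_R(\Ga hg)|\,dh+O\big(R^{-2}+\de^{-n^2}R^2T^{-c_0}\big).
\end{equation}

\subsection{Two applications of mixing}

We have $e^Ze^{tW}=e^{tW}\exp(e^{-tW}Ze^{tW})$. So by \eqref{eq:poly}, the function $|\phi_R|$ has Lipschitz norm $O(R^{2n-2})$. Lemma \ref{lem:mix}(b) shows that the integral in \eqref{eq:noF} equals
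$$\|\phi_R\|_{L^1}+O\big(\de^{-n^2}R^{2n-2}T^{-c_0\kappa_0}\big).$$
By Lemma \ref{lem:mix}(a) and the lower bound in \eqref{eq:poly},
$$\|\phi_R\|_{L^1}^2\le\|\phi_R\|_{L^2}^2\ll\frac1{R^2}\int_0^R\!\!\int_0^R|t-t'|^{-\kappa_0/n}\,dt\,dt'\ll R^{-\kappa_0/n}.$$
Combining these bounds with \eqref{eq:start} and Lemma \ref{lem:generic}, we obtain
$$\Big|\int F(g)\phi(\Ga g)\,d\lambda_T(g)\Big|\ll R^{-c}+T^{-a/2}+R^{n^2(2n+2)+2n}\,T^{-c_0\kappa_0}.$$
For small enough $\e_0$, every term is a negative power of $T$. No constant depends on $F$ or $Y$. \qed

\section{Proof of Theorem \ref{thm:transfer}: From lattice sums to integrals}\label{sec:transfer}

This step is the usual thickening argument of lattice point counting \cite{DRS93,EM93}; compare \cite[Proposition 3.1]{GW07} and \cite[Section 2]{BS25}. After splitting $f$ into positive and negative parts and scaling, we may assume that $f\ge0$ and $\|f\|_\Lip\le1$. The function $F(g):=f(x_0g)$ is left invariant under the stabilizer of $x_0$, which contains a nontrivial one-parameter subgroup.

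Let $\psi_\e$ be a bump function on $G$ at scale $\e$, and let $\Phi(\Ga g):=\sum_{\ga\in\Ga}\psi_\e(\ga^{-1}g)$. Then $\int_{\Ga\backslash G}\Phi=1$ and $\|\Phi\|_\Lip\ll\e^{-n^2}$. Put $T^\pm:=(1\pm C\e)T$, with $C$ large. For $\ga\in\Ga$ and $h\in\cO_\e$,
$$\mathbf 1_{G_{T^-}}(\ga h)\big(F(\ga h)-\e\big)\le\mathbf 1_{G_T}(\ga)F(\ga)\le\mathbf 1_{G_{T^+}}(\ga h)\big(F(\ga h)+\e\big).$$
Integrating against $\psi_\e(h)\,dh$ and summing over $\ga$ gives
$$\int_{G_{T^-}}(F(g)-\e)\Phi(\Ga g)\,dg\le\sum_{\ga\in\Ga_T}F(\ga)\le\int_{G_{T^+}}(F(g)+\e)\Phi(\Ga g)\,dg.$$
We apply Theorem \ref{thm:weights} to $F$ and to the constant function $1$, and we use Lemma \ref{lem:reg} to return from $T^\pm$ to $T$. This yields
$$\frac1{\vol(G_T)}\sum_{\ga\in\Ga_T}F(\ga)=\int F\,d\lambda_T+O\big(\e+\e^{-n^2}T^{-\kappa_1}\big).$$
Take $\e=T^{-\kappa}$ with $\kappa=\kappa_1/(n^2+1)$. The case $F=1$ gives $\#\Ga_T=\vol(G_T)(1+O(T^{-\kappa}))$, and the theorem follows. \qed

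\section{Proof of Theorem \ref{thm:main}: The limiting measure on $X$}\label{sec:limit}

Assume that $\|f\|_\Lip\le1$. Write $x_0=[l_0Q_0]$, where $l_0\in L$ and $Q_0$ has orthonormal rows, and let $V_0=\pi(x_0)$. Fix $\xi\in\cF$. As before, $u=\tau s(\xi)$, $z=\tau\xi+\eta$ and $g=k_1e^zk_2$. We will construct $\nu_{x_0}$, independently of $\xi$ and $\Ga$, and prove that
\begin{equation}\label{eq:goal}
\int_\Omega f(x_0g)\,d\omega=\int_Xf\,d\nu_{x_0}+O(e^{-cu}).
\end{equation}
Then \eqref{eq:main} follows from Theorem \ref{thm:transfer}, Proposition \ref{prop:model} and \eqref{eq:xi}. In proving \eqref{eq:goal} we may assume that $u$ is large.

Let $p(k)$ be the determinant of the first $m$ columns of $Q_0k$. This is a polynomial with $\sup_K|p|=1$. The singular values of that $m\times m$ block are at most $1$, so all of them are at least $|p(k)|$. Put $c_2:=\min(c_1,1/(12m))$, and call $(k_1,\eta,k_2)\in\Omega$ \emph{typical} if
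$$|\eta|\le c_2u,\qquad|p(k_1)|\ge e^{-c_2u}.$$
By the bound on the density of $\omega$ and Lemma \ref{lem:remez}, the atypical points have $\omega$-measure $O(e^{-cu})$, uniformly in $Q_0$. Also $p(k_1)\neq0$ almost everywhere. At typical points, \eqref{eq:gaps} holds and $z\in\fa^+$.

\subsection{The case $m\le r$}

Let
$$D(\eta):=\diag\big(1,e^{\eta_2-\eta_1},\dots,e^{\eta_r-\eta_1},0,\dots,0\big),$$
and let $\sigma$ be the image of $\omega$ under $(k_1,\eta,k_2)\mapsto k_1D(\eta)k_2$. Put $A:=Q_0k_1D(\eta)k_2$. By looking at the first $m$ columns of $Q_0k_1D(\eta)$, we see that the smallest singular value of $A$ satisfies
\begin{equation}\label{eq:smin}
\varsigma(A)\ge|p(k_1)|\,e^{\eta_m-\eta_1}.
\end{equation}
So $A\in\Fr$ almost everywhere. We define $\nu_{x_0}$ to be the distribution of $[l_0A]$ under $\omega$.

At a typical point, \eqref{eq:gaps} shows that $A':=e^{-z_1}Q_0g=A+O(e^{-u/2})$, while \eqref{eq:smin} gives $\varsigma(A)\ge e^{-u/4}$. Hence
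$$A'=A(I_n+Z),\qquad Z:={}^tA(A\,{}^tA)^{-1}(A'-A)=O(e^{-u/4}).$$
The matrix $I_n+Z$ is a positive multiple of $e^{Z'}$, with $Z'$ traceless and $|Z'|\ll e^{-u/4}$. Thus $x_0g=[l_0A]e^{Z'}$, and $f(x_0g)=f([l_0A])+O(e^{-u/4})$. This proves \eqref{eq:goal}, with constants independent of $x_0$.

Finally, write $A=t\,lQ$, where $t>0$, $l\in L$ and $Q$ has orthonormal rows. The singular values of $A$ are at most $1$, so $|l|\le\sqrt m/\varsigma(A)$. By \eqref{eq:smin} and Lemma \ref{lem:remez}, for each $\e>0$ there is a compact set $\mathcal C\subset L$, independent of $x_0$, such that $l\in\mathcal C$ with probability at least $1-\e$. If $x_0\to\infty$, then $\Delta l_0\mathcal C$ leaves every compact subset of $\Delta\backslash L$. Hence $\nu_{x_0}\to0$.

\subsection{The case $m>r$}

Let $\bar f(V):=\int f\,d\mu_V$. We first replace $f$ by $\bar f$, and then pass to the limit in $\Gr$.

\medskip
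\noindent\emph{Equidistribution in the fibers.} For $k\in\SO(m,\R)$, let $\tilde k\in K$ satisfy $Q_0\tilde k=kQ_0$ and act trivially on $V_0^\perp$. The map $k_1\mapsto\tilde kk_1$ preserves $\tilde\omega$. If $k\in\cO_\de$, it multiplies $N_\infty$ by $1+O(\de)$, so by \eqref{eq:homog} it changes $\omega$ by $O(\de)$ in total variation. With $\psi_\de$ a bump function on $\SO(m,\R)$, we get
\begin{equation}\label{eq:fiberavg}
\int f(x_0g)\,d\omega=\int\!\!\int\psi_\de(k)f([l_0kQ_0g])\,dk\,d\omega+O(\de).
\end{equation}
Write $Q_0g=t\,l_gQ_g$, where $t>0$, $l_g\in L$ and $Q_g$ has orthonormal rows. The function $\phi(\Delta l):=f([lQ_g])$ on $\Delta\backslash L$ has mean $\bar f(V_0g)$. It satisfies $\|\phi\|_\Lip\le1$, because $e^ZQ_g=Q_g\exp({}^tQ_gZQ_g)$. The inner integrand in \eqref{eq:fiberavg} is $\psi_\de(k)\phi(\Delta l_0kl_g)$. Let $\kappa_0$ now be the exponent of Lemma \ref{lem:mix} for $\Delta\backslash L$. By part (c) of that lemma, the inner integral equals
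$$\bar f(V_0g)+O\big(\de+\de^{-m^2}|l_g|^{-\kappa_0}\big),$$
uniformly for $x_0$ in compact sets.

It remains to bound $|l_g|=|Q_0g|/t$ from below. The first column of $Q_0k_1e^z$ shows that $|Q_0g|\ge|p(k_1)|e^{z_1}$. The number $t^m$ is the volume spanned by the rows of $Q_0g$, so $t^m\le e^{z_1+\dots+z_m}$ when $z\in\fa^+$. Since $r<m$ and $\alpha_r$ is slack, at a typical point we have $z_1-z_m\ge u/2$, and therefore
$$|l_g|\ge|p(k_1)|\,e^{(z_1-z_m)/m}\ge e^{u/(4m)}.$$
Choosing $\de$ with $\de^{m^2+1}=e^{-\kappa_0u/(4m)}$, we conclude that
\begin{equation}\label{eq:fbar}
\int f(x_0g)\,d\omega=\int\bar f(V_0g)\,d\omega+O(e^{-cu}).
\end{equation}

\medskip
\noindent\emph{Convergence in the base.} Embed $\Gr$ in the unit sphere of $\bigwedge^m\R^n$. Since $\bar f(Vk)=\int f(xk)\,d\mu_V(x)$ for $k\in K$, and $K$ is transitive on $\Gr$, the function $\bar f$ is Lipschitz for the induced metric, with a bounded constant.

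For an $m$-element set $\mathbf i\subset\{1,\dots,n\}$, let $e_{\mathbf i}$ be the corresponding basis vector of $\bigwedge^m\R^n$, and let
$$\theta_{\mathbf i}(z):=z_1+\dots+z_m-\sum_{i\in\mathbf i}z_i .$$
This linear form is a sum of roots $\alpha_j$, with repetitions allowed. Let $D_m(\eta)$ be the diagonal operator which multiplies $e_{\mathbf i}$ by $e^{-\theta_{\mathbf i}(\eta)}$ if all these roots are tight, and by $0$ otherwise. By \eqref{eq:gaps}, at a typical point,
$$e^{-(z_1+\dots+z_m)}\,V_0\textstyle\bigwedge^m(g)=\mathbf v+O(e^{-u/2}),\qquad \mathbf v:=V_0\bigwedge^m(k_1)\,D_m(\eta)\bigwedge^m(k_2).$$
The coefficient of $e_{\{1,\dots,m\}}$ in $V_0\bigwedge^m(k_1)D_m(\eta)$ is $p(k_1)$, so $|\mathbf v|\ge|p(k_1)|$. If $p(k_1)\ne0$, then $\mathbf v/|\mathbf v|$ is the limit of $V_0g$ as $\tau\to\infty$ with $s(\xi)>0$, so it lies in $\Gr$. We define $\sigma_{V_0}$ to be the distribution of $\mathbf v/|\mathbf v|$ under $\omega$, and put $\nu_{x_0}:=\int\mu_V\,d\sigma_{V_0}(V)$. At typical points,
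$$\bar f(V_0g)=\bar f(\mathbf v/|\mathbf v|)+O(e^{-u/4}).$$
Together with \eqref{eq:fbar}, this proves \eqref{eq:goal}.

If $N$ is right $K$-invariant, then $N_\infty=\lim_{\tau\to\infty}e^{-\tau}N(g)$, with the limit taken for $s(\xi)>0$, does not depend on $k_2$. So under $\omega$ the variable $k_2$ is uniform and independent of $(k_1,\eta)$. Hence $\sigma_{V_0}$ is $K$-invariant and $\nu_{x_0}=\mu_X$. The proof of Theorem \ref{thm:main} is complete. \qed

\subsection{Proof of Corollary \ref{cor:HS}}

Here $\cF=\{\diag(1,\dots,1,1-n)\}$, $a=n(n-1)$, $b=0$ and $r=n-1$. The tight weights are $z_1,\dots,z_{n-1}$. So $N_\infty=|M|$, where
$$M:=k_1\diag(e^{\eta_1},\dots,e^{\eta_{n-1}},0)k_2=e^{\eta_1}k_1D(\eta)k_2.$$
Let $\vartheta$ be the distribution of $M$ under the infinite measure $\tilde\omega$. Translation by multiples of $\eta_0$ shows that $\vartheta(tU)=t^a\vartheta(U)$ for Borel sets $U$ and $t>0$.

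By Proposition \ref{prop:model}, $T^{-a}\int_GF(g/T)\,dg$ converges to a fixed positive multiple of $\int F\,d\vartheta$, for continuous $F$ supported in the unit ball. By scaling, the same holds for all continuous $F$ of compact support. Hence $\vartheta$ is invariant under left and right multiplication by $G$. Combining this with homogeneity gives
\begin{equation}\label{eq:relinv}
\vartheta(hU)=(\det h)^{n-1}\vartheta(U),\qquad h\in\GL^+(n,\R).
\end{equation}

The measure $\nu_{x_0}$ is the distribution of $[l_0Q_0M]$ under the normalized restriction of $\vartheta$ to $\{|M|\le1\}$. This point depends only on the ray through $M$, and $\vartheta$ is homogeneous. So we may use the weight $e^{-|M|^2}$ in place of the restriction. By left $K$-invariance, we may also replace $Q_0M$ by the matrix $A$ formed by the first $m$ rows of $M$. Let $A'$ be formed by the other rows, and let $\vartheta'$ be the image of $e^{-|A'|^2}d\vartheta$ under $M\mapsto A$. This is a Radon measure on $\Fr$, since $\int e^{-|A|^2}d\vartheta'<\infty$.

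The measure $\vartheta'$ is right $K$-invariant, and by \eqref{eq:relinv} it transforms under $\GL^+(m,\R)$ by the character $\det^{n-1}$. Since $\GL^+(m,\R)\times K$ is transitive on $\Fr$, these properties determine $\vartheta'$ up to a scalar. It is therefore proportional to the image of $t^{m(n-1)-1}\,dt\,dl\,dQ$ under $(t,l,Q)\mapsto t\,lQ$, where $dQ$ is the invariant probability measure on orthonormal frames. Integrating $e^{-t^2|l|^2}$ in $t$, we find that $\int f\,d\nu_{x_0}$ is a constant multiple of
$$\int\!\!\int_L\frac{f([l_0lQ])}{|l|^{m(n-1)}}\,dl\,dQ=\int\!\!\int_{\Delta\backslash L}f([lQ])\sum_{q\in\Delta}\frac1{|l_0^{-1}ql|^{m(n-1)}}\,dl\,dQ=\int_Xf\,\Psi_{x_0}\,d\mu_X.$$
This proves the corollary. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Here $a=2$, $b=1$ and $r=1$, so $\nu_{x_0}=\mu_X$. The upper bound is Theorem \ref{thm:main}.

By \cite{Ran74}, there is a compact hyperbolic surface $\Delta\backslash L/\SO(2,\R)$ whose Laplacian has an eigenvalue $\upsilon(1-\upsilon)$ with $1/2<\upsilon<1$. Let $\phi$ be a real eigenfunction, scaled so that $\phi(l_0)=1$ for some $l_0\in L$. Put $f([lQ]):=\phi(l)$ and $x_0:=[l_0Q_0]$, with $Q_0$ any orthonormal frame. Then $\int f\,d\mu_X=0$. The mean value property of eigenfunctions gives
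$$\int_{\SO(2,\R)}\phi(l_0kl)\,dk=\varphi(l),\qquad\varphi(l):=\int_{\SO(2,\R)}\big(\mathrm{Im}(kl\cdot i)\big)^{\upsilon}\,dk>0.$$
Write $Q_0g=t\,l_gQ_g$ as above. Since $\lambda_T$ is left $K$-invariant,
$$\int f(x_0g)\,d\lambda_T(g)=\int\varphi(l_g)\,d\lambda_T(g).$$
Consider the elements $g=k_1e^zk_2$ with
$$|p(k_1)|\ge\tfrac12,\qquad1\le z_1-z_2\le2,\qquad\tau-3\le z_1-z_3\le\tau-2.$$
They lie in $G_T$, and by \eqref{eq:haar} they form a set of volume $\asymp T^2$. On this set $|Q_0g|\le\sqrt2\,e^{z_1}$ and $t^2\ge|p(k_1)|e^{z_1+z_2}$. So $|l_g|\le2e$, and $\varphi(l_g)\gg1$. Since $\varphi>0$ everywhere and $\vol(G_T)\asymp T^2\log T$, we get $\int f(x_0g)\,d\lambda_T\gg1/\log T$. By Theorem \ref{thm:transfer}, the same lower bound holds for $\mu_{T,x_0}(f)$. \qed

\begin{appendices}

\section{Consequences of exponential mixing}

Let $S=\SL(d,\R)$ with $d\ge2$, and let $\Sigma\le S$ be a lattice, with the Haar measure normalized to give it covolume one. The representation of $S$ on $L^2_0(\Sigma\backslash S)$ has a spectral gap \cite{Bek98}. Consequently, see \cite[\S2.4]{KM96} and \cite[\S3]{KM99}, there are $\kappa'>0$ and an integer $j$ such that
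\begin{equation}\label{eq:mixing}
\Big|\int\phi(yg)\phi'(y)\,dy-\int\phi\int\phi'\Big|\ll|g|^{-\kappa'}\mathcal S_j(\phi)\mathcal S_j(\phi')
\end{equation}
for all $g\in S$ and all smooth $\phi,\phi'$ on $\Sigma\backslash S$. Here $\mathcal S_j$ is the $L^2$ Sobolev norm of order $j$.

\begin{lemma}\label{lem:mix}
There is $\kappa_0\in(0,1)$ such that the following hold for all $g\in S$ and all $\phi$ on $\Sigma\backslash S$ with $\|\phi\|_\Lip\le1$, uniformly for $y_0$ in a compact subset of $\Sigma\backslash S$.
\begin{enumerate}
\item[(a)] The left side of \eqref{eq:mixing} is $O(\|\phi'\|_\Lip|g|^{-\kappa_0})$.
\item[(b)] If $\psi$ is a probability density on $S$ supported in $\cO_1$, then
$$\int_S\psi(h)\phi(y_0hg)\,dh=\int\phi+O\big(\|\psi\|_\Lip|g|^{-\kappa_0}\big).$$
\item[(c)] If $\psi_\de$ is a bump function on $\SO(d,\R)$ at scale $\de$, then
$$\int_{\SO(d,\R)}\psi_\de(k)\phi(y_0kg)\,dk=\int\phi+O\big(\de+\de^{-d^2}|g|^{-\kappa_0}\big).$$
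\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume $\|\phi'\|_\Lip\le1$. Convolve $\phi$ and $\phi'$ on the right with a bump function at scale $\e$. This preserves their means, changes their values by at most $\e$, and makes their Sobolev norms $O(\e^{-j})$. So the left side of \eqref{eq:mixing} is $O(\e+\e^{-2j}|g|^{-\kappa'})$. Take $\e=\de_0|g|^{-\kappa'/(2j+1)}$.

(b) Write $y_0=\Sigma s_0$, with $s_0$ in a compact set, and apply (a) to $\phi'(\Sigma s):=\sum_{\ga\in\Sigma}\psi(s_0^{-1}\ga s)$. This function has mean one. At each point the sum has a bounded number of nonzero terms, so $\|\phi'\|_\Lip\ll\|\psi\|_\Lip$.

(c) We use the wavefront argument of \cite{EM93}. Write $g=k'e^zk''$, with the entries of $z$ in decreasing order. Let $P$ be the conjugate by $k'$ of the group of upper triangular matrices in $S$ with positive diagonal. For $Z$ in the Lie algebra of $P$ we have $|g^{-1}Zg|\le|Z|$. Hence $\phi(y_0khg)=\phi(y_0kg)+O(\de)$ for $h\in\cO_\de\subset P$. Let $k$ have density $\psi_\de$, and let $h$ be independent of $k$, with density a bump function on $P$ at scale $\de$. The product map $\SO(d,\R)\times P\to S$ is a diffeomorphism. So $kh$ has a density supported in $\cO_1$, with Lipschitz norm $O(\de^{-d^2})$, uniformly in $k'$. Now apply (b).
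\end{proof}

\section{Two elementary estimates}

\begin{lemma}\label{lem:remez}
For each $D$ there is $c>0$ with the following property. If $p$ is a polynomial of degree at most $D$ in the matrix entries which does not vanish identically on $K$, then for all $\e>0$ the set $\{k\in K:|p(k)|\le\e\sup_K|p|\}$ has measure $O_D(\e^c)$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many translates of the image of the unit ball of skew-symmetric matrices under $Z\mapsto(I_n-Z)(I_n+Z)^{-1}$. In each chart the Haar density is bounded, and $p$ is a polynomial of bounded degree divided by $\det(I_n+Z)^D\asymp1$. Since $K$ is connected and analytic, the supremum over a chart is a norm on the finite-dimensional space of restrictions of such $p$ to $K$. It is therefore comparable to $\sup_K|p|$. Now use the Remez inequality \cite{BG73}: for a nonzero polynomial $q$ of degree at most $D'$ on a Euclidean ball, the set $\{|q|\le\e\sup|q|\}$ has relative measure $O(\e^{1/D'})$, with a constant depending only on the dimension.
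\end{proof}

\begin{lemma}\label{lem:nil}
Let $R\ge1$, and let $W$ be an $n\times n$ matrix with $|W|\le2$ whose eigenvalues have modulus at most $1/(2R)$. Then for $|t|\le R$,
$$|e^{tW}|\ll R^{n-1},\qquad|tW|\ll|e^{tW}|^{n-1}.$$
\end{lemma}

\begin{proof}
By Cramer's rule, $|(\zeta-A)^{-1}|\ll(1+|A|)^{n-1}$ whenever $|\zeta|\le2$ and $\zeta$ is at distance at least $1/10$ from the spectrum of $A$. The spectrum of $tW$ lies in $\{|\zeta|\le1/2\}$, and that of $e^{tW}$ lies in $\{|\zeta-1|\le0.65\}$. In particular $|e^{tW}|\gg1$. The two bounds now follow from the formulas
$$e^{tW}=\frac1{2\pi i}\oint_{|\zeta|=1}e^\zeta(\zeta-tW)^{-1}\,d\zeta,\qquad tW=\frac1{2\pi i}\oint_{|\zeta-1|=3/4}(\log\zeta)\,(\zeta-e^{tW})^{-1}\,d\zeta.\qedhere$$
\end{proof}

\end{appendices}

\end{document}
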